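# Model Checking Branching Processes Against Alternating Parity Automata of Bounded Width Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dräger and Kiefer showed that the probability that a deterministic parity automaton accepts the random tree of a branching process can be compared with a rational number in PSPACE. We extend this bound to game automata and, more generally, to alternating parity automata that send a bounded number of states to each node. The number of colours is unrestricted. For these classes the bound is optimal, even if one only has to tell probability 0 from probability 1. The algorithm rests on a theorem that holds for all parity automata: the distribution of the set of states that accept the random tree is an isolated solution of its fixed-point equations, once its support is fixed.

## 1 Introduction

Consider a parallel solver in which a task $\mathsf T$ may succeed ($\mathsf S$), fail ($\mathsf F$), split into two subtasks that must both succeed ($\mathsf A$), or launch two attempts of which one must succeed ($\mathsf O$). A branching process for such a solver is

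$$\mathsf T\xrightarrow{0.1}\mathsf S,\qquad \mathsf T\xrightarrow{0.3}\mathsf F,\qquad \mathsf T\xrightarrow{0.3}\mathsf A,\qquad \mathsf T\xrightarrow{0.3}\mathsf O,$$
$$\mathsf A\xrightarrow{1}\mathsf{TT},\qquad \mathsf O\xrightarrow{1}\mathsf{TT},\qquad \mathsf S\xrightarrow{1}\mathsf S,\qquad \mathsf F\xrightarrow{1}\mathsf F .$$

No deterministic top-down automaton expresses "the first task succeeds", because it cannot know which attempt at an $\mathsf O$-node will work. An alternating automaton can, and it sends only one state to each node. We say that it has *width* 1. The probability of success satisfies $x=0.1+0.3x^2+0.3(2x-x^2)$, so it is $1/4$.

Now let $\mathsf T$ become $\mathsf A$ or $\mathsf O$ with probability $1/2$ each. The equation turns into $x=x$, and there is a continuum of solutions. For a parity condition, the correct solution is selected by nested least and greatest fixed points. Describing this selection by real quantifiers costs a number of alternations that grows with the number of colours. Quantifier elimination then gives no polynomial space bound.

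This paper shows that the continuum can be avoided, and derives the following results.

- For every fixed $w\ge1$, comparing the acceptance probability of an alternating parity automaton of width at most $w$ with a rational is **PSPACE-complete** (Theorems 10 and 11). The main theorem of Chen, Dräger and Kiefer [3] gives membership in PSPACE for deterministic automata, which have width 1.
- For an arbitrary alternating automaton with $n$ states and $d$ colours, space $(d+1)^{O(n)}$ times a fixed polynomial in the input size suffices. The degree of this polynomial does not depend on the automaton.
- The probability is algebraic of degree at most $K^{|\Gamma|2^n}$, regardless of $d$. Here $\Gamma$ is the set of types and $K\geq2$ bounds the number of children (Corollary 9).

The upper bounds are obtained in three steps. (1) We prove that a labelling of the random tree that is built from finitely many extremal fixed points has an *isolated* distribution. (2) We deduce that Zielonka's algorithm, run on the infinite random acceptance game, stops after finitely many rounds. So the winning region is such a labelling. (3) We search recursively through the isolated solutions, which have short names. Step (1) carries most of the technical weight.

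*Related work.* For deterministic automata, [3] reduces the problem to the least solution of a polynomial system with nonnegative coefficients. This also gives polynomial-time tests for probability 0 and 1, and by [5] it gives a reduction of the threshold problem to PosSLP. Theorem 11 shows that the polynomial-time tests do not extend to width 1 unless P = PSPACE.

Michalewski and Mio [11] compute the coin-flipping probability for game automata by quantifier elimination. Niwiński, Przybyłko and Skrzypczak [15] treat weak automata. Niwiński, Parys and Skrzypczak [14] treat all parity automata and decide the threshold problem in doubly exponential space. Like [14, 15], we work with distributions on tuples of state sets. Kiefer, Semukhin and Widdershoven [9] classify qualitative problems for linear-time specifications.

Stationary labellings and their interpretations come from [1, 8], and continua of solutions for minimax recursions are studied in [10]. The spectral condition in our proof is related to the pivot trees of [8]. We borrow minimal sets from tame congruence theory [7], the game recursion from [17], and the idea of refining a process by the truth values of properties from [4].

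*Organisation of the paper.* Section 2 fixes notation. Section 3 contains the results on automata, and Section 4 applies them to a logic. Section 5 states what remains open. The longer proofs are in the appendix.

## 2 Preliminaries

A *branching process* $\Delta$ has a finite set $\Gamma$ of types and finitely many rules $r=(X\to X_1\cdots X_k)$ with $1\le k\le K$. We assume $K\ge2$. Each rule has a probability $p_r>0$, and the probabilities of the rules for each $X$ sum to 1. Applying rules independently from a root of type $X$ generates an infinite random tree $t_X$. Probabilities are rational in inputs to algorithms and may be real elsewhere.

We write $\varepsilon$ for the root, $vi$ for the $i$-th child of $v$, and $t_v$ for the subtree at $v$. Probability spaces are completed. "Almost surely" (a.s.) refers to every root type. Hence a property that holds a.s. also holds a.s. for all subtrees simultaneously.

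An *algebra* over $\Delta$ is a disjoint union $S$ of finite nonempty sets $S_X$, for $X\in\Gamma$, with an operation $r:S_{X_1}\times\dots\times S_{X_k}\to S_X$ for each rule. Homomorphisms preserve types, and relations only relate elements of the same type. A relation is *compatible* if the operations preserve it. A *congruence* is a compatible equivalence. A labelling $\lambda$ of a tree by elements of $S$ is *consistent* if $\lambda(v)=r(\lambda(v1),\dots,\lambda(vk))$ whenever rule $r$ is used at $v$.

A *law* is a vector $\pi\in\mathbb R^S$ that is a probability distribution on each $S_X$. It is *stationary* if it solves

$$x=\Phi(x),\qquad \sum_{a\in S_X}x(a)=1\quad(X\in\Gamma), \tag{1}$$

where

$$\Phi(x)(a)=\sum_{r}\ \sum_{r(a_1,\dots,a_k)=a}p_r\,x(a_1)\cdots x(a_k).$$

The support of a stationary law $\pi$ is a subalgebra. We take it as the set of types of a new branching process $\Delta_\pi$. This process has a rule $a\to a_1\cdots a_k$ of probability $p_r\prod_i\pi(a_i)/\pi(a)$ whenever $r(a_1,\dots,a_k)=a$.

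Starting $\Delta_\pi$ from an element of $S_X$ drawn according to $\pi$ gives the *labelled tree of $\pi$*. It is a consistently labelled copy of $t_X$ in which, given the tree up to depth $n$, the labels at depth $n$ are independent and distributed according to $\pi$. These properties determine its distribution. In particular, a homomorphism $h$ turns it into the labelled tree of the image law $h\pi$.

An *interpretation* is a measurable map $\tau$ from trees to $S$ such that $v\mapsto\tau(t_v)$ is a.s. consistent. Its *law* consists of the distributions of the variables $\tau(t_X)$. The next lemma is standard; see [1, 8].

**Lemma 1.** *Let $\tau$ be an interpretation with law $\pi$.*

*(a) The law $\pi$ is stationary, and in its labelled tree every node $v$ a.s. has label $\tau(t_v)$.*

*(b) Let $\kappa$ be a law on the algebra of pairs $\bigsqcup_X S_X^2$ with both marginals $\pi$. Then the mass of $\Phi^n(\kappa)$ off the diagonal tends to $0$.*

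*Proof.* The subtrees at depth $n$ are independent given their root types. This gives stationarity and the defining properties of the labelled tree, and hence (a).

For (b), label the nodes at depth $n$ independently according to $\kappa$ and evaluate upwards. The root pair has law $\Phi^n(\kappa)$. Jointly with the tree up to depth $n$, each of its components is distributed like $\tau(t)$. By Lévy's zero–one law, both components therefore equal the same function of that finite tree with probability tending to 1. ∎

We use the following consequences of Renegar's parallel algorithms [16, Part I, Theorems 1.1 and 1.2], of Neff's NC algorithm for polynomial roots [13], and of the simulation of parallel time by space [2].

**Proposition 2.** *Consider prenex formulae over the ordered field of reals with a fixed number of quantifier blocks, at most $n$ variables and a Boolean part of size at most $n$. Let their integer polynomials have degree and coefficient length at most $2^n$. In work space $n^{O(1)}$ one can*

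- *decide such a sentence,*
- *eliminate the quantifiers from such a formula with one free variable, and*
- *output rational isolating intervals for the real roots of a nonzero univariate polynomial of this size.*

Inputs and outputs may be exponentially long here. As usual, such procedures are composed by recomputing intermediate bits on demand.

## 3 Parity Specifications

An *alternating parity tree automaton* $\mathcal A$ has states $Q$, an initial state $q_0$ and a colouring $c:Q\to\{1,\dots,d\}$. We may assume $d\le|Q|+1$. For each state $q$, type $X$ and arity $k\le K$ it has a positive Boolean formula $\delta(q,X,k)$ over atoms $(i,q')$ with $1\le i\le k$.

The acceptance game on a tree has positions $(v,q)$. Eve resolves the disjunctions of the relevant formula, Adam resolves its conjunctions, and an atom $(i,q')$ leads to position $(vi,q')$. The constants true and false end the play in favour of Eve and Adam, respectively. Eve wins an infinite play if its highest recurring colour is even. The tree is *accepted* if she wins from $(\varepsilon,q_0)$. These games are positionally determined [17].

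**Definition 3 (Width).** The only *active* state at the root is $q_0$. A state $q'$ is active at $vi$ if the atom $(i,q')$ occurs in the formula at $v$ of some state active at $v$. The *width* of $\mathcal A$ is the largest number of states active at one node of a tree.

Deterministic automata have width 1. So do *game automata* [11], whose formulae are $(1,q')\wedge(2,q'')$ and $(1,q')\vee(2,q'')$. Complementation by dualisation preserves the width. A positive Boolean combination of $w$ automata of width 1 has width at most $w$.

Let $\mathcal A$ have width $w$, and let $m\le(|Q|+1)^w$ be the number of subsets of $Q$ with at most $w$ elements. Recording the active set in the type gives a *product* process with at most $|\Gamma|m$ types.

The product is a *game process*. By this we mean a branching process with a set $Q_X$ of coloured states for each type $X$. For each rule $X\to X_1\cdots X_k$ and each $q\in Q_X$, it also has a positive formula over atoms $(i,q')$ with $q'\in Q_{X_i}$. If $\Delta$ is a game process, then every $\Delta_\pi$ inherits this structure.

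### 3.1 Isolated Solutions

The following definition describes labellings built in finitely many layers, each of which is least given the previous ones.

**Definition 4 (Tame maps).** An interpretation $\tau$ into an algebra $R$ is *layered* if there are congruences $\gamma_0\supseteq\dots\supseteq\gamma_l$ and compatible preorders ${\sqsubseteq_i}\subseteq\gamma_i$, for $0\le i<l$, such that:

- $\gamma_0$ is equality of types and $\gamma_l$ is equality;
- the symmetric part of $\sqsubseteq_i$ is $\gamma_{i+1}$;
- for almost every $t$, each consistent labelling $\lambda$ with $\lambda(v)\mathrel{\gamma_i}\tau(t_v)$ for all $v$ satisfies $\tau(t)\sqsubseteq_i\lambda(\varepsilon)$.

A map from trees to a finite set is *tame* if it is a.s. a function of a layered interpretation.

**Lemma 5.** *(a) An interpretation that yields the pointwise least, or greatest, consistent labelling with respect to a compatible partial order is tame.*

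*(b) Let $\tau$ be a tame interpretation with law $\pi$, and let $t^\tau$ be $t$ relabelled by $v\mapsto\tau(t_v)$. If $f$ is tame over $\Delta_\pi$, then $t\mapsto(\tau(t),f(t^\tau))$ is tame over $\Delta$.*

**Theorem 6.** *The law $\pi$ of a tame interpretation is isolated among the complex solutions of (1) that vanish outside the support of $\pi$.*

The difficulty is that equations (1) do not mention the auxiliary layers, and a nearby solution need not lift to them. In the proof (Appendix A.2), a curve of solutions yields two elements on which the algebra computes both conjunction and disjunction. The curve also shows that these two elements lift to comparable pairs in both directions within one layer. Together these facts produce arbitrarily long strictly increasing chains in a finite algebra.

An algebraic set has finitely many isolated points, and there are finitely many supports. So *the tame interpretations into a given algebra have only finitely many laws*.

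### 3.2 The Winning Region

Fix a tree of a game process. For a set $Z$ of positions, let $\delta(Z)$ be the set of positions whose formula holds when exactly the atoms leading into $Z$ are true. Let $C_k$ be the set of positions of colour $k$.

A *frame of rank $k$* is a pair $L\subseteq U$ of sets of positions such that all colours in $U\setminus L$ are at most $k$. Let $\mathrm{Win}(L,U)$ be Eve's winning region when she wins immediately in $L$ and loses immediately outside $U$. This region is a fixed point of

$$F(Z)=L\cup(U\cap\delta(Z)).$$

For $k\geq1$ and $L\subseteq Z\subseteq U$, the *derived frame* is

$$\bigl(Z,\ Z\cup(U\setminus C_k)\bigr)\ \text{ if $k$ is odd},\qquad \bigl(L\cup(Z\cap C_k),\ Z\bigr)\ \text{ if $k$ is even}. \tag{2}$$

It has rank $k-1$. Write $Z'$ for its winning region. The next lemma is the basis of Zielonka's algorithm.

**Lemma 7.** *Let $k$ be odd and $Z=F(Z)$.*

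*(a) $Z\subseteq Z'\subseteq F(Z')$.*

*(b) If $Z\subseteq\mathrm{Win}(L,U)$, then $Z'\subseteq\mathrm{Win}(L,U)$.*

*(c) If $Z'=Z$, then $\mathrm{Win}(L,U)\subseteq Z$.*

*Hence $\mathrm{Win}(L,U)$ is the least $Z$ with $Z=F(Z)=Z'$. For even $k$ all inclusions are reversed, and it is the greatest such $Z$.*

Suppose that the frame is *given by the types*, that is, by sets $L_X\subseteq U_X\subseteq Q_X$. The *frame algebra* has as elements of type $X$ the sets $z$ with $L_X\subseteq z\subseteq U_X$. Its operations evaluate $F$ at a node. Thus its consistent labellings are exactly the fixed points of $F$.

**Proposition 8.** *For every game process and every frame given by its types, the map*
$$\mathrm{win}(t)=\{q\mid(\varepsilon,q)\in\mathrm{Win}(L,U)\}$$
*is a tame interpretation into the frame algebra.*

*Proof.* We use induction on the rank $k$, for all game processes at once. For $k=0$ the algebra has one element per type. Let $k$ be odd; the even case is dual.

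Put $Z_0=\bigcup_nF^n(L)$ and $Z_{j+1}=\bigcup_nF^n(Z_j')$. Since the formulae are finite, $F$ preserves increasing unions. By Lemma 7(a,b), the $Z_j$ form an increasing sequence of fixed points of $F$ inside $\mathrm{Win}(L,U)$. The parts of $Z_j$ and $Z'_j$ at a node $v$ depend only on $t_v$. Call them $z_j(t_v)$ and $z'_j(t_v)$.

We claim that each $z_j$ is a tame interpretation. For $z_0$ this is Lemma 5(a). Suppose it holds for $z_j$, with law $\pi$. Over $\Delta_\pi$, the derived frame is given by the types and has rank $k-1$. By induction and Lemma 5(b), the pair $(z_j,z_j')$ is tame. It is an interpretation into the algebra that computes the first component by $F$ and the second by the operator of the derived frame.

Now refine the process by the law of this pair. Then $Z_j'$ is given by the types, and $Z_{j+1}$ is the least fixed point of $Z\mapsto Z_j'\cup F(Z)$. Lemma 5(a,b) shows that $z_{j+1}$ is tame, which proves the claim.

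All the $z_j$ are interpretations into the same algebra. By Theorem 6, the nondecreasing sequence $\sum_X\mathbb E|z_j(t_X)|$ takes finitely many values. Hence for some $j$ we have a.s. $Z_j=Z_{j+1}$, and so $Z_j=Z'_j$. By Lemma 7(c), $Z_j=\mathrm{Win}(L,U)$ a.s. In particular, $\mathrm{win}$ is measurable. ∎

**Corollary 9.** *For a process with rational probabilities, the probability that $\mathcal A$ accepts $t_X$ is algebraic of degree at most $K^{|\Gamma|\min(m2^w,\,2^{|Q|})}$.*

*Proof.* Use the frame $(\emptyset,Q_X)$, either in the product or in the original process with $Q_X=Q$. The algebra $S$ has at most $|\Gamma|m2^w$ or $|\Gamma|2^{|Q|}$ elements, respectively. By Proposition 8 and Theorem 6, the law of $\mathrm{win}$ is an isolated complex solution of (1) restricted to its support. By Bézout's inequality [6] there are at most $K^{|S|}$ such solutions. Field automorphisms of $\mathbb C$ permute them, and the probability is a sum of coordinates. ∎

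### 3.3 The Quantitative Problem

**Theorem 10.** *Let $N=|\Gamma|\,m\,(d+1)^w$. The probability that $\mathcal A$ accepts $t_X$ can be compared with a given rational in space polynomial in $N$ and the input size. In particular, the problem is in PSPACE for every fixed width.*

*Proof.* We work in the product process.

*The algebras.* Let $S_{d+1}$ have one element per type. For $d\ge k\ge0$, let $S_k$ consist of the tuples $(X,z_d,\dots,z_k)$ with $L_j\subseteq z_j\subseteq U_j$ for all $j\geq k$. Here $(L_d,U_d)=(\emptyset,Q_X)$, and $(L_{j-1},U_{j-1})$ is derived from $(L_j,U_j)$ and $z_j$ by (2). An operation computes $z_d,\dots,z_k$ at the parent in this order. It obtains $z_j$ from the children's components $z_j$ by the operator $F$ of the parent's frame $(L_j,U_j)$.

We count the possible membership patterns of one state $q$. At a level $j$ after which $q$ remains in $U_{j-1}\setminus L_{j-1}$, its membership in $z_j$ is forced: it is absent for odd $j$ and present for even $j$. Once $q$ leaves this difference, its membership stays constant. It leaves either by taking the opposite value at some level $j\ge c(q)$, or by taking the same value at level $c(q)$. So there are at most $d+1$ patterns, and $|S_k|\le N$.

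*Candidates.* Let $\pi$ be stationary on $S_{k+1}$. A *candidate over $\pi$* is a stationary law on $S_k$ that projects to $\pi$ and is isolated among such laws with the same support. There are finitely many candidates over $\pi$.

Over $\Delta_\pi$, the frame $(L_k,U_k)$ is given by the types. The scaling $\sigma(a,z)=\pi(a)x(a,z)$ is a bijection between the stationary laws $x$ of its frame algebra and the stationary laws $\sigma$ on $S_k$ that project to $\pi$. Let $\pi^+$ correspond to the law of $\mathrm{win}$. By Proposition 8 and Theorem 6, $\pi^+$ is a candidate.

*The algorithm.* The procedure $\mathrm{Solve}(k,\pi)$ computes $\pi^+$ as follows.

1. If $k=0$, return the unique extension of $\pi$ to $S_0$.
2. For each candidate $\sigma$ over $\pi$, compute $\sigma^+=\mathrm{Solve}(k-1,\sigma)$. Call $\sigma$ *good* if $z_{k-1}=z_k$ throughout the support of $\sigma^+$.
3. Return the good $\sigma$ for which $\|\sigma\|=\sum_{a\in S_k}\sigma(a)|z_k(a)|$ is least if $k$ is odd, and greatest if $k$ is even.

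To prove correctness, consider the labelled tree of $\sigma$. Its components $z_k$ form a fixed point $Z$ of the operator of $(L_k,U_k)$. By induction, $\sigma$ is good if and only if $Z'=Z$ a.s. So $\pi^+$ is good, by Lemmas 1(a) and 7.

If $k$ is odd and $\sigma$ is good, then $\mathrm{Win}(L_k,U_k)\subseteq Z$ a.s. Hence $\|\pi^+\|\le\|\sigma\|$. Equality forces the two sets to agree a.s. at the root, so that $\sigma=\pi^+$. The even case is dual.

*Space.* Consider the sequences $\sigma_d,\dots,\sigma_0$ in which each law is a candidate over the preceding one, starting from the unique law on $S_{d+1}$. There are finitely many. Every law met by the algorithm belongs to one of them, since every stationary law has a candidate over it. Let $T\subseteq\mathbb R$ be the finite set of all their coordinates.

The set $T$ is defined by a formula with one free variable and the prefix

$$\exists\sigma_d,\dots,\sigma_0\ \exists\eta>0\ \forall\sigma_d',\dots,\sigma_0'.$$

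The formula says that the free variable is one of the coordinates, and that the $\sigma_k$ are stationary laws with the required projections. It also says that any stationary law $\sigma_k'$ within distance $\eta$ of $\sigma_k$, with the same projection and support, equals $\sigma_k$. There are $O(dN)$ variables and polynomials, of degree at most $K$. Their coefficients can be computed in polynomial space by enumerating tuples of arguments.

Eliminate the quantifiers using Proposition 2. As $T$ is finite, each of its elements is a root of a nonzero polynomial in the resulting formula. Name it by the index of that polynomial and the index of the root. Names have polynomial length.

From a name we can recompute the polynomial and an isolating interval. Each of the following tests on named numbers is therefore a sentence covered by Proposition 2: being a candidate, being good, comparing two values $\|\sigma\|$, and comparing with a rational.

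So Solve can enumerate all tuples of names and retain only the best good candidate found so far. Its recursion depth is $d$. The acceptance probability is a coordinate of the law returned at level $d$. ∎

For unrestricted width we have $N\le|\Gamma|(2d+2)^{|Q|}$, which gives the general bound stated in the introduction.

**A Lower Bound.** Let $\Delta_{\mathrm{coin}}$ have two types, and let every node have two children whose types are independent and uniform.

**Theorem 11.** *Given a game automaton that accepts the random tree of $\Delta_{\mathrm{coin}}$ with probability either $0$ or $1$, it is PSPACE-hard to decide which is the case.*

Thus, for each fixed width, the threshold problem and the tests for probability 0 and probability 1 are all PSPACE-complete.

The restriction on the width cannot be dropped unless PSPACE = EXPTIME. Indeed, it is EXPTIME-complete to decide whether the probability is 0 that all branches are rejected by a given nondeterministic Büchi word automaton [9]. An alternating tree automaton with the same states expresses this property.

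## 4 Logic Specifications

The logic PTTL of [3] applies a probability threshold to a single modality, such as $\phi\,\mathsf{AU}\,\phi'$ or $\phi\,\mathsf{ER}\,\phi'$. Define $\mathrm{PTTL}_w$ by

$$\phi::=\top\mid a\mid\neg\phi\mid\phi\wedge\phi\mid[\mathcal A(\phi_1,\dots,\phi_n)]_{\bowtie p}.$$

Here $a$ is an atomic proposition on types and $p$ is rational. The automaton $\mathcal A$ has width at most $w$ and reads the truth values of $\phi_1,\dots,\phi_n$ at each node. A type $X$ satisfies the last formula if the probability that $\mathcal A$ accepts $t_X$ is $\bowtie p$.

Every PTTL modality has an automaton of width 1. The extended logic also allows parity conditions, and Boolean combinations of boundedly many modalities, under one threshold.

**Theorem 12.** *For every fixed $w\ge1$, model checking branching processes against $\mathrm{PTTL}_w$ is PSPACE-complete, even with thresholds $0$ and $1$ only.*

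*Proof.* Evaluate the subformulae bottom-up for all types, using Theorem 10. Hardness follows from Theorem 11. ∎

## 5 Conclusions and Future Work

We have determined the complexity of model checking branching processes against alternating parity automata of any fixed width. The isolation theorem behind the algorithm needs no bound on the width.

For unbounded width, our results fall short of a completeness theorem: the problem is EXPTIME-hard by [9], while Theorem 10 gives exponential space. We also do not determine the exact complexity when both the width and the number of colours are fixed, as our reduction uses polynomially many colours.

## A Omitted Proofs

### A.1 Proof of Lemma 5

For (a), use one layer with the given order or its reverse.

For (b), write $\tau=h\circ\hat\tau$ with $\hat\tau$ layered into $R$. Restricting $R$ to the support of the law of $\hat\tau$ preserves Definition 4. After this restriction, every rule occurs at the root together with every suitably typed tuple of child labels with positive probability. Since both maps are interpretations, *$h$ is a homomorphism onto the support of $\pi$*.

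Let $f$ be a function of a layered interpretation $\tau'$ into an algebra $R'$ over $\Delta_\pi$. Consider the pairs $(a,a')$ with $a\in R$ and $a'\in R'_{h(a)}$. They form an algebra over $\Delta$: compute the first component in $R$, and the second by the rule of $\Delta_\pi$ that $h$ induces. The map $t\mapsto(\hat\tau(t),\tau'(t^\tau))$ is an interpretation into this algebra.

For its first layers, pull back those of $R$. These end with equality of first components. For the remaining layers, relate $(a,a')$ to $(b,b')$ if $a=b$ and $a',b'$ are related in the corresponding layer of $R'$.

A consistent labelling projects to a consistent labelling by $R$. This gives the condition for the first layers. If its first components are those given by $\hat\tau$, its second components label $t^\tau$ consistently. This gives the condition for the remaining layers. ∎

### A.2 Proof of Theorem 6

Let $\tau$ be the interpretation, and restrict its algebra $S$ to the support of $\pi$. Suppose that complex solutions $x_n\ne\pi$ of (1) converge to $\pi$.

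**Step 1: a minimal congruence.** Take a maximal chain of congruences from equality to equality of types. For each $n$, consider the first congruence modulo which the images of $x_n$ and $\pi$ agree. Along a subsequence it is always the same. Factor $S$ by its predecessor in the chain. The interpretation remains tame.

We may thus assume that $\theta$ is a minimal congruence other than equality, and that $x_n\neq\pi$ have the same sums as $\pi$ on all $\theta$-classes. We call these classes *blocks*.

An *elementary context* is an operation $r$ with all arguments but one fixed. Its *weight* is $p_r$ times the product of the $\pi$-values of the fixed arguments. A *context* is a composition of elementary contexts, possibly empty. Contexts map blocks into blocks. Minimality of $\theta$ gives:

> (∗) If $a\ne b$ lie in one block, then the pairs $(fa,fb)$, for contexts $f$, form a connected undirected graph on every block.

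Indeed, these pairs generate a congruence contained in $\theta$.

Choose a block $B$ and a context $e$ such that $E=e(B)$ has the least possible size greater than 1. By this choice, every context defined on $E$ is injective or constant on $E$. Let $G$ be the group of permutations of $E$ induced by contexts. Since $e$ is not constant on $B$, (∗) implies:

> (∗∗) Any two distinct elements of a block are separated by a context that maps this block into $E$.

Fix two distinct elements $\mathbf 0,\mathbf 1\in E$. Let $\mathcal C$ be the set of pairs $(f\mathbf 0,f\mathbf 1)$ with $f\mathbf 0\ne f\mathbf 1$. For any such pair, (∗∗) gives a context $u$ such that $uf$ induces an element of $G$. Composing with its inverse sends the pair back to $(\mathbf 0,\mathbf 1)$.

For $c,c'\in\mathcal C$, let $M(c',c)$ be the total weight of the elementary contexts that send $c$ to $c'$. We have just shown that the graph of $M$ is strongly connected.

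**Step 2: the spectral radius of $M$ is at most 1.** Define a law $\kappa_0$ on pairs as follows. Draw a block according to $\pi$, and then draw two independent elements from $\pi$ conditioned on that block. Put $\kappa_n=\Phi^n(\kappa_0)$. These laws are supported on $\theta$ and have both marginals $\pi$.

Every element of $S$ is a value of an operation, so $\kappa_n(a,a)>0$ for all $a$ and $n$, by induction. By Lemma 1(b), $\kappa_n(a,a)\to\pi(a)$. In $\Phi(\kappa_n)$, keep only the terms in which one child has a pair in $\mathcal C$ and the other children have diagonal pairs. This gives

$$\kappa_{n+1}|_{\mathcal C}\ \ge\ \alpha_n\,M\,\kappa_n|_{\mathcal C},\qquad\text{where }\alpha_n>0\text{ and }\alpha_n\to1 .$$

The vector $\kappa_0|_{\mathcal C}$ is positive. If the spectral radius exceeded 1, multiplication by a positive left Perron vector would show that the $\kappa_n$ are unbounded, which is impossible.

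**Step 3: a curve of solutions.** Let $W\subseteq\mathbb R^S$ consist of the vectors with sum zero on every block. The block sums of $\Phi(x)$ depend only on those of $x$, so $\Phi$ preserves $\pi+W$ and its complexification. Let $J:W\to W$ be its derivative at $\pi$.

Write $[a]$ for the unit vector of $a$. Define the linear map $\partial:\mathbb R^{\mathcal C}\to W$ by $(a,b)\mapsto[b]-[a]$. It is onto by (∗), and differentiating $\Phi$ gives $J\partial=\partial M$.

Since the $x_n$ accumulate at $\pi$, the inverse function theorem shows that $J$ has eigenvalue 1. Let $\varphi$ be any real left eigenvector for it. We represent $\varphi$ by a function on $S$, up to functions that are constant on blocks. Then $\varphi\partial$ is a nonzero left eigenvector of $M$ for eigenvalue 1.

By Step 2 and the Perron–Frobenius theorem, $M$ has spectral radius 1 and $\varphi$ is unique up to a scalar. We choose its sign so that

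$$\varphi(a)<\varphi(b)\qquad\text{for all }(a,b)\in\mathcal C. \tag{3}$$

So $\ker(J-I)$ is a line. It is spanned by $\xi=\partial\zeta$, where $\zeta$ is a positive right Perron vector of $M$. By (3), $\varphi(\xi)>0$.

Choose $\dim W-1$ real coordinates of $\Phi(x)-x$ with independent derivatives on $\pi+W$. Near $\pi$, their common complex zeros form an analytic curve

$$\pi_s=\pi+s\xi+O(s^2),$$

which is real for real $s$. The remaining coordinate vanishes at the $x_n$, so it vanishes on the whole curve. Hence $\pi_s$ is a stationary law for all small real $s$, *of either sign*.

**Step 4: Boolean tests.** No $g\in G$ sends $\mathbf 0$ to $\mathbf 1$, since (3) would then give $\varphi(\mathbf 0)<\varphi(g\mathbf 0)<\varphi(g^2\mathbf 0)<\cdots$. Thus $G$ is not transitive.

For distinct $a,b\in E$, apply $e$ to the graph on $B$ given by (∗). This shows that the pairs $(ga,gb)$ with $g\in G$ connect $E$. If $a$ and $b$ were in one orbit, $G$ would be transitive. So $G$ is trivial, and a single pair connects $E$. We conclude that $E=\{\mathbf 0,\mathbf 1\}$ and that

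> (∗∗∗) every context mapping $E$ into $E$ is constant or the identity on $E$.

Identify $\mathbf 0,\mathbf 1$ with the numbers $0,1$. A *test* is a function $\psi:S\to\{0,1\}$ that vanishes outside one block and agrees on that block with a context mapping it onto $E$.

If $g$ is an elementary context, then on each block in its domain $\psi\circ g$ is constant or agrees with a test. Let $M'(\psi,\psi')$ be the total weight of those $g$ for which $\psi\circ g$ agrees with $\psi'$ on the block of $\psi'$. As functionals on $W$,

$$\psi J=\sum_{\psi'}M'(\psi,\psi')\,\psi' .$$

The graph of $M'$ is strongly connected. Indeed, let $\psi,\psi'$ be given by contexts $f,f'$. By (∗) there is a context $u$ such that $\psi$ separates $u\mathbf 0$ from $u\mathbf 1$. By (∗∗∗), $fu$ is the identity on $E$. So $\psi\circ(uf')$ agrees with $\psi'$ on its block.

Let $\omega$ be a positive left Perron vector of $M'$. Then $\sum_\psi\omega_\psi\psi$ is a left eigenvector of $J$. It increases strictly along every pair in $\mathcal C$, by (∗∗) and (∗∗∗). It therefore yields a positive left eigenvector of $M$, so its eigenvalue is 1. After scaling, we have

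$$\varphi=\sum_\psi\omega_\psi\psi,\qquad \omega M'=\omega,\qquad\omega>0. \tag{4}$$

**Step 5: conjunction and disjunction.** Differentiate $\Phi(\pi_s)=\pi_s$ twice at $s=0$ and apply $\varphi$. Since $\varphi J=\varphi$, we obtain $\varphi(\Phi''(\pi)[\xi,\xi])=0$.

Expand this using (4) and $\xi=\partial\zeta$. The result is a linear combination, with strictly positive coefficients, of the numbers

$$\beta(1,1)-\beta(1,0)-\beta(0,1)+\beta(0,0),\qquad \beta(x,y)=\psi\bigl(r(\dots,fx,\dots,f'y,\dots)\bigr). \tag{5}$$

The combination ranges over all tests $\psi$, rules $r$, pairs of distinct argument places, values of the other arguments, and pairs $(f\mathbf 0,f\mathbf 1),(f'\mathbf 0,f'\mathbf 1)\in\mathcal C$.

The four values of $r$ in (5) lie in one block. So $\beta$ is either zero or a composition of operations and constants. By (∗∗∗) it is a monotone Boolean function. Thus the number in (5) is $1$ if $\beta$ is conjunction, $-1$ if it is disjunction, and $0$ otherwise.

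Suppose that all these numbers are 0. Since $\mathcal C$ connects each block, all mixed second differences of $\psi\circ r$ vanish on every product of blocks. On such a product, $\psi\circ r$ is therefore a sum of functions of one argument. As it takes at most two values, it depends on at most one argument.

Let $D_n(\psi)$ be the $\kappa_n$-mass of the pairs separated by $\psi$. Conditioning on the rule and on the blocks of the children now gives $D_{n+1}=M'D_n$. By (4), $\omega D_n=\omega D_0>0$ for all $n$. This contradicts Lemma 1(b).

So some number in (5) is nonzero. As the combination vanishes, both signs occur. Hence *both conjunction and disjunction on $E$ are compositions of operations and constants of $S$*.

**Step 6: the layers.** As in A.1, write $\tau=h\circ\hat\tau$. Here $\hat\tau$ is layered into $R$, its law $\hat\pi$ has full support, and $h:R\to S$ is a surjective homomorphism. Every composition of operations and constants of $S$ lifts to $R$. Write $a\sim b$ if $ha$ and $hb$ lie in one block.

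Let $i$ be maximal such that there are $a,b\in R$ with

$$a\mathrel{\gamma_i}b,\qquad a\sim b,\qquad ha\ne hb. \tag{6}$$

Such a pair exists for $i=0$, and none exists for $i=l$.

For contexts $f$ of $R$, the vectors $[fb]-[fa]$ have sum zero on every $\gamma_i$-class. By (∗), their images under $h$ span $W$. Since $\hat\pi$ has full support, for each small real $s$ there is therefore a law $\sigma$ on $R$ such that $h\sigma=\pi_s$ and $\sigma$ agrees with $\hat\pi$ modulo $\gamma_i$. These laws form a nonempty compact convex set, which $\Phi$ preserves. By Brouwer's theorem we may take $\sigma$ to be stationary.

Let $(t,\lambda)$ be the labelled tree of $\sigma$. The laws $\sigma$ and $\hat\pi$ agree modulo $\gamma_i$. They also agree modulo $\sim$, because $\pi_s-\pi\in W$. Apply Lemma 1(a) to these two quotients. It shows that a.s. $\lambda(v)$ and $\hat\tau(t_v)$ are related by both congruences at every node. By Definition 4, $\hat\tau(t)\sqsubseteq_i\lambda(\varepsilon)$ a.s.

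Moreover, summing over the root types,

$$\sum_X\mathbb E_X\bigl[\varphi(h\lambda(\varepsilon))-\varphi(h\hat\tau(t))\bigr]=\varphi(\pi_s-\pi),$$

and this number has the sign of $s$. By (4), for either sign there are $a'\sqsubseteq_i b'$ with $a'\sim b'$ and a test $\psi$ such that $\psi(hb')-\psi(ha')$ has that sign. Applying a lift of the context of $\psi$, we obtain

$$a_+\sqsubseteq_i b_+\ \text{ with images }(\mathbf 0,\mathbf 1),\qquad a_-\sqsubseteq_i b_-\ \text{ with images }(\mathbf 1,\mathbf 0).$$

Let $n=|R|+1$. Consider the words in $\{0,1\}^n$ that are images under $h$ of chains $c_1\sqsubseteq_i\dots\sqsubseteq_i c_n$. They include all words $0^j1^{n-j}$ and $1^j0^{n-j}$. By Step 5 and the compatibility of $\sqsubseteq_i$, they are closed under letterwise conjunction and disjunction. So they include every word with exactly one 1, and hence the alternating word.

A chain for the alternating word repeats an element of $R$. Two consecutive elements between the repetitions are then related by $\gamma_{i+1}$, and their images are $\mathbf 0$ and $\mathbf 1$ in some order. They satisfy (6) for $i+1$, a contradiction. ∎

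### A.3 Proof of Lemma 7

(a) We have $Z\subseteq Z'$ by definition, so $Z=F(Z)\subseteq F(Z')$. Since $Z'$ is a fixed point of the operator of the derived frame, we also have $Z'\setminus Z\subseteq U\cap\delta(Z')$.

(b) From $Z'$, Eve follows her winning strategy for the derived frame. If the play reaches $Z$, she switches to her winning strategy for $(L,U)$.

(c) Outside $Z$, Adam follows a positional winning strategy for the derived frame. At a position of colour $k$ in $U\setminus Z$, he can either win at once or avoid $Z$ in the next step, since $Z=F(Z)$. So the play never enters $Z\supseteq L$. An infinite play either sees the odd colour $k$ infinitely often, or is eventually a play of the derived frame that follows his strategy. He wins in both cases.

For even $k$, exchange the players and complement all sets. ∎

### A.4 Proof of Theorem 11

A *program* is a straight-line program over $[0,1]$ with instructions

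$$0,\qquad1,\qquad \tfrac{x+y}2,\qquad xy,\qquad x+y-xy,\qquad\mu y.P,\qquad\nu y.P .$$

The last two take the least and the greatest fixed point of a subprogram $P$, which may use $y$ and earlier values. Programs compute monotone functions. All constructions below take polynomial time.

**Step 1: from programs to game automata.** This correspondence goes back to [11, 12]; we include a proof.

Use one state per instruction. The constants are an accepting and a rejecting sink. With the accepting sink we can express a move to the first child alone. An average reads the current type and accordingly sends one of its two arguments to the first child. The instructions $xy$ and $x+y-xy$ send their arguments to the two children, conjunctively and disjunctively.

A fixed-point instruction has a state $q$, which also represents its variable and moves to the output state of $P$. The colour of $q$ exceeds all colours in $P$. It is odd for $\mu$ and even for $\nu$. An extra initial step makes the type at the start uniformly random.

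Treat each input $x$ as an exit at which an independent coin of bias $x$ decides the winner. We claim that Eve's winning probability is the value of the program. The events involved are measurable by Proposition 8, after adding the coins to the types. The claim is preserved under composition, because distinct exit positions lie at incomparable nodes with independent subtrees.

For $\mu y.P$, let $p$ be the winning probability from $q$. Cutting plays at their first return to $q$ gives $p=P(p)$. Now let $y=P(y)$ be any fixed point. Mark the positions at which $q$ is visited for the $n$-th time by independent coins of bias $y$. Mark each earlier $q$-position by the outcome of the game cut at the next visit. These random markings are consistent as $n$ grows, so Kolmogorov's theorem extends them to all $q$-positions.

From a position marked 0, Adam can either win without another visit to $q$ or force the next visit to be marked 0. Infinitely many visits also win for him. Thus $p\le y$. The case of $\nu$ is dual.

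**Step 2: affine maps.** Put $s=\nu y.\,x(2y-y^2)$. Then $s=0$ for $x\le\frac12$, and $s=2-1/x$ otherwise. Hence

$$\mu z.\ s\,\frac{1+z}2=\frac s{2-s}=\max(0,2x-1).$$

The instructions are closed under the duality $x\mapsto1-x$, so programs also compute $\min(1,2x)$.

Let $u=c+\sum a_ix_i$ with dyadic $c$ and dyadic $a_i\ge0$. Choose $k\geq0$ with $2^k\ge|c|+\sum a_i$. Then $\frac12+u/2^{k+1}$ is a dyadic convex combination of $0$, $1$ and the $x_i$. Apply $\max(0,2x-1)$ once and $\min(1,2x)$ $k$ times. This computes $u$ clipped to $[0,1]$.

By rescaling, we may therefore use variables ranging over $[\frac14,\frac34]$ or $[0,2^k]$, and apply such affine maps clipped to these ranges.

**Step 3: first crossings.** *Let $H=2^k$, and let the univariate polynomial $p$ be given by an arithmetic circuit with constants $1$ and $\frac12$. Then a program computes, for $x\in[0,H]$,*

$$\min\bigl(\{y\in[0,H]\mid p(y)\ge x\}\cup\{H\}\bigr). \tag{7}$$

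Rescale so that $x\in[0,1]$ and $y\in I=[\frac14,\frac34]$. Call a polynomial $u(y)$ *available* if $|u|\le\frac14$ on $I$ and both $y+u$ and $y-u$ have been computed. Step 2 makes $0,\frac18,\frac14$ and $y/4$ available.

If $u,u'$ are available, a constant number of instructions makes $-u$, $(u+u')/2$ and $uu'/2$ available. For the last, use

$$y+\frac{uu'}2=\frac{(y+u)(y+u')+(y-u)(y-u')}4+\frac{2y-y^2}2$$

and the same identity with $-u'$ in place of $u'$.

Represent each gate of the circuit as a fraction $u/e$ of available polynomials, where $e$ is a positive constant. This is possible for the inputs, and it is preserved by negation and by

$$\frac ue\cdot\frac{u'}{e'}=\frac{uu'/2}{ee'/2},\qquad \frac ue+\frac{u'}{e'}=\frac{(ue'+u'e)/4}{ee'/4}.$$

The numbers $e$ themselves are computed by products and halving.

With $p=u/e$, a program thus computes $y-u+ex=y+e(x-p(y))$ clipped to $I$. This value is at most $y$ exactly when $p(y)\ge x$ or $y=\frac34$. By the Knaster–Tarski theorem, its least fixed point is the rescaled value (7).

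**Step 4: monotone integer functions.** *Let $f:\{0,\dots,H\}\to\{0,\dots,H\}$ be monotone and given by a Boolean circuit. Then some program maps every $x\in[0,H]$ within $\frac14$ of an integer $j$ to a value within $\frac18$ of $f(j)$.*

Put $g(i)=\frac12+\max(\{j\mid f(j)\le i\}\cup\{-1\})$. Binary search gives a small circuit for $g$. We construct a polynomial $p$ with two properties:

1. $p(i)\ge g(i)-\frac18$ for all integers $i\in[0,H]$.
2. If $y\in[0,H]$ and $p(y)\ge0$, then $y$ is within $\frac18$ of an integer $i$ with $p(y)\le g(i)+\frac18$.

These properties suffice. By the first, $y=f(j)$ satisfies $p(y)\ge x$. By the second, every $y$ with $p(y)\ge x$ is within $\frac18$ of some $i$ with $g(i)\ge j-\frac38$, which means $i\ge f(j)$. So (7) is as required.

To construct $p$, first extract approximate bits. The map $z\mapsto3z^2-2z^3$ preserves $[0,1]$. On $[\frac14,\frac34]$ it multiplies the distance from $\frac12$ by at least $\frac{11}8$. Outside this interval it multiplies the distance from the nearer endpoint by at most $\frac34$.

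Let $0<\eta\le1/(8H)$. An iterate $\vartheta$ of order $O(k+\log(1/\eta))$ therefore sends points at distance at least $1/(32H)$ from $\frac12$ to within $\eta$ of the nearer endpoint. For $l=k,\dots,0$ put

$$b_l(y)=\vartheta\Bigl(\tfrac12+\tfrac1{8H}\bigl(y-\textstyle\sum_{l'>l}2^{l'}b_{l'}(y)-2^l+\tfrac12\bigr)\Bigr).$$

These polynomials map $[0,H]$ into $[0,1]$. By downward induction, $b_l(i)$ is within $\eta$ of bit $l$ of the integer $i$.

Let $\tilde g(b)$ be the arithmetisation of the circuit for $g$, with products for conjunctions and $1-x$ for negations. Let $Y(b)=\sum_l2^lb_l$. Choose a power of two $\Lambda\geq1$, of polynomial length, that bounds $|\tilde g|$ and the maximum-norm Lipschitz constants of $\tilde g$ and $Y$ on the unit cube. With $b=b(y)$, define

$$p(y)=\tilde g(b)-256\Lambda^2\Bigl((y-Y(b))^2+\sum_lb_l(1-b_l)\Bigr).$$

If $p(y)\ge0$, the bracket is at most $1/(256\Lambda)$. Then $b$ is within $1/(128\Lambda)$ of the bit vector of an integer $i$, and $|y-Y(b)|\le\frac1{16}$. This gives property 2.

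At an integer $i$ we have

$$p(i)\ge g(i)-\Lambda\eta-256\Lambda^2\bigl(\Lambda^2\eta^2+(k+1)\eta\bigr).$$

This gives property 1 for a suitable $\eta$ of polynomial length.

**Step 5: simulation.** Say that a program *simulates* a monotone integer function if arguments within $\frac18$ of integers in its domain give a result within $\frac18$ of the correct value.

Simulations compose, and Step 4 provides them for unary functions. We can also simulate addition: the sum has error at most $\frac14$, and Step 4 for the identity function reduces it to $\frac18$.

Simulation is preserved by fixed points. Let $P$ simulate $f$ on $\{0,\dots,H\}$, with any other arguments fixed. Let $y^*$ and $i^*$ be their least fixed points. The point $y=\min(H,i^*+\frac18)$ satisfies $P(y)\le y$, so $y^*\le i^*+\frac18$.

Conversely, $y^*\ge i-\frac18$ implies

$$y^*\ge P(\max(0,i-\tfrac18))\ge f(i)-\tfrac18.$$

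Iterating from $i=0$ gives $y^*\ge i^*-\frac18$. Greatest fixed points are dual.

**Step 6: quantified Boolean formulae.** Take a closed prenex formula with $n$ variables. For $0\le j<2^k$, let $\chi_k(j)\in\{0,1\}$ be its truth value after the first $k$ variables are set to the binary digits of $j$, most significant first.

The function $V_k(j)=j+\chi_k(j)$ is monotone. Step 4 simulates $V_n$, extended by $V_n(2^n)=2^n$. With $i$ ranging over $\{0,\dots,2^k\}$, we claim that

$$V_{k-1}(j)=\begin{cases}\bigl\lfloor\frac12\,\mu i.\,V_k(j+\lceil i/2\rceil)\bigr\rfloor&\text{if variable $k$ is universal,}\\[3pt] \bigl\lceil\frac12\,\nu i.\,V_k(j+\lfloor i/2\rfloor)\bigr\rceil&\text{if variable $k$ is existential.}\end{cases}$$

In the universal case, the map strictly increases every $i<2j$. Its least fixed point is $2j$ if $\chi_k(2j)=0$, and $2j+1+\chi_k(2j+1)$ otherwise.

In the existential case, the map strictly decreases every $i>2j+2$. Its greatest fixed point is $2j+2$ if $\chi_k(2j+1)=1$, and $2j+\chi_k(2j)$ otherwise. This proves the claim.

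Each expression uses $V_k$ only once. So Step 5 gives a program of polynomial size whose value $x$ is within $\frac18$ of $V_0(0)$, the truth value of the formula. Clipping $2x-\frac12$ to $[0,1]$ makes the value exactly 0 or 1. Step 1 then yields the required game automaton. ∎
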